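\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\cd}{\mathrm{cd}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
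\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{subsection}
\setlist[enumerate,1]{label=(\alph*)}
\setlist{nosep}

\begin{document}
\title{\'Etale cohomology algebras of Artin stacks:\\
Quillen's theorem by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Illusie and Zheng described the mod $\ell$ \'etale cohomology algebra of a
quotient stack, or of a Deligne-Mumford stack with finite inertia, up to
uniform $F$-isomorphism, in terms of the $\ell$-elementary points of the
stack. We give a short proof of their structure theorem, with constructible
coefficients and including its finiteness and nilpotence assertions. The main
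observation is that nilpotence of the kernel, once known for all
coefficients, allows one to glue liftings along a stratification. The same
argument gives the $F$-isomorphism for every stack with separated diagonal
that is stratified by global quotients. An example shows that the condition
on the diagonal cannot be dropped.
\end{abstract}

\section*{Introduction}

A theorem of Quillen \cite[Theorem 6.2]{Quillen} describes the mod $\ell$
equivariant cohomology algebra of a space acted on by a compact Lie group, up
to nilpotents and $\ell$-power roots, by means of the elementary abelian
$\ell$-subgroups and their fixed points. In \cite{IZ}, Illusie and Zheng
carried this over to \'etale cohomology. For an Artin stack $\cX$ of finite
presentation over an algebraically closed field of characteristic $\ne\ell$,
and for $K\in D^+_c(\cX,\Fl)$, they study the restriction map
\[
a_{\cX,K}\colon H^*(\cX,K)\to R^*(\cX,K)=\bigoplus_q\,
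\varprojlim_{x\colon\cS\to\cX}H^q(\cS,x^*K),
\]
where $x$ runs through the $\ell$-elementary points of $\cX$ (Definition
\ref{d.point}). Their main result \cite[Theorem 8.3]{IZ} concerns stacks
stratified by global quotients. It gives finiteness properties of the target,
and says that the kernel is nilpotent when $K$ carries a multiplication. If
the multiplication is commutative and $\cX$ is a global quotient or a
Deligne-Mumford stack with finite inertia, it says further that $a_{\cX,K}$
is a uniform $F$-isomorphism. Their equivariant $F$-isomorphism theorems are
deduced from this in \cite[Section 8]{IZ}.

The purpose of this article is to give a simpler proof of the whole of
\cite[Theorem 8.3]{IZ}. We obtain a little more (Theorem \ref{t.main}): for
the $F$-isomorphism, the two classes of stacks above can be replaced by the
single condition that the diagonal be separated. Without this condition the
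assertion is false (Example \ref{e.nonsep}). For stacks stratified by global
quotients, this answers the question on $a_{\cX,K}$ raised in \cite[Remark
8.4 (d)]{IZ}. We do not discuss the other question of that remark, on finite
generation of the cohomology; for $\mathbb{Q}_\ell$-coefficients, see Nath
\cite{Nath}.

The proof in \cite{IZ} follows Quillen's. It treats stacks with elementary
abelian inertia by means of their coarse moduli spaces, and then shows that
both the source and the target of $a_{\cX,K}$ satisfy descent along a bundle
of fiber $\GL_n/\mu_\ell^n$. For the source, this requires K\"unneth formulas
over $H^*(B\GL_n)$. For the target, it requires a description by fixed point
spaces, which rests on the finiteness of orbit types and on a study of
localized categories of points.

We use none of these tools. Nilpotence of the kernel passes easily through
stratifications, so we prove it first. We then apply it on smooth
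neighborhoods of elementary points. The result (Proposition \ref{p.key}) is
that, for $f\colon\cY\to\cX$, a class in $H^*(\cY,f^*K)$ which lifts
$y\in R^*(\cX,K)$ over $\cY$ also lifts the image of $y$ in
$R^*(\cX,Rf_*f^*K)$, up to a bounded power. When $f$ is an open immersion,
this lets us glue liftings. When $K\to Rf_*f^*K$ has a retraction, it lets us
descend them. These two operations reduce the theorem to the product of an
affine scheme with the classifying stack of an elementary abelian group.

Several ingredients are borrowed, and are reproved in the form we need. The
argument with the edge homomorphism (Proposition \ref{p.product}) and the
space $\GL_n/\mu_\ell^n$ are Quillen's. Lemma \ref{l.germs} is a special case
of \cite[Proposition 7.2]{IZ}, and induction on strata is already used for
the kernel in \cite[Section 10]{IZ}. Lemma \ref{l.chain} and its application
to abelian varieties adapt an argument of Deligne, found in the proof of
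\cite[Theorem 4.6]{IZ}. Retractions coming from flag bundles, and
$F$-isomorphisms obtained from nilpotence, appear in the work of Mathew,
Naumann and Noel on finite groups \cite{MNN}. Our smooth neighborhoods are a
variant of those of Laumon and Moret-Bailly \cite[Chapitre 6]{LMB}. For the
finiteness assertions we use Dickson invariants in the form of Chern classes
of regular representations, a familiar device in group cohomology (cf.\
\cite{GL}). This replaces the induction on rooted trees in \cite[Section
10]{IZ}.

Part \ref{part.1} contains the definitions and the case of a product (Section
\ref{s.points}), and three geometric reductions (Section \ref{s.dev}). In
Part \ref{part.2} we state the theorem (Section \ref{s.state}) and prove its
three assertions in turn (Sections \ref{s.fin}, \ref{s.nil} and
\ref{s.lift}).

\subsection*{Conventions}
Throughout, $k$ is an algebraically closed field and $\ell$ is a prime
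invertible in $k$. The letter $A$, with or without decorations, denotes an
elementary abelian $\ell$-group, and $\Omega$ denotes an algebraically closed
extension of $k$. Stacks are Artin stacks over $k$ in the sense of
\cite{stacks}; the diagonal need not be separated. ``Representable'' means
representable by algebraic spaces or, equivalently, faithful. Algebraic
groups may be non-affine and non-reduced. We write $D^+_c(\cX)$ for
$D^+_c(\cX,\Fl)$ (see \cite{Olsson}, \cite{LZ}), and often keep the letter
$K$ for an inverse image of $K$.

A \emph{stratification} of a noetherian stack $\cX$ is a chain of reduced
closed substacks $\emptyset=\cZ_0\subset\dots\subset\cZ_n=\cX_\red$. Its
\emph{strata} are the $\cZ_i-\cZ_{i-1}$. By noetherian induction, every
finite partition into locally closed substacks is refined by a
stratification.

Besides the formal properties of \'etale cohomology (smooth base change,
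passage to the limit, invariance under universal homeomorphisms), we use the
following classical results.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C.fin} If $f$ is a representable morphism between stacks of
  finite presentation over $k$, then $Rf_*$ preserves $D^+_c$. If $f$ is a
  projection $X\times Y\to X$ of algebraic spaces of finite presentation,
  then $K\otimes R\Gamma(Y,\Fl)\simeq Rf_*f^*K$ for $K\in D^+_c(X)$
  (\cite[Th.\ finitude]{SGA4d}, \cite[0F13]{stacks}).
\item\label{C.cd} An affine scheme $T$ of finite type over $k$ has
  $\cd(T)\le\dim T$ \cite[XIV 3.2]{SGA4}.
\item\label{C.coh} Affine spaces are acyclic. The mod $\ell$ cohomology of
  $\Gm$ (resp.\ of an abelian variety of dimension $g$) vanishes above degree
  $1$ (resp.\ $2g$), and multiplication by $\ell$ on the group induces zero
  in positive degrees. For a projective bundle $p$, the map
  $\Fl\to Rp_*\Fl$ has a retraction \cite[VII 2.2.1]{SGA5}.
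\item\label{C.BA} $H^*(A,\Fl)$ is finite over the subalgebra generated by the
  Bocksteins $\beta\chi$ of the elements $\chi$ of
  $H^1(A,\Fl)=\mathrm{Hom}(A,\Fl)$ \cite[Section 4]{Quillen}.
\item\label{C.Chev} (Chevalley) A smooth algebraic group $G$ has a smooth
  connected affine normal subgroup $G_\aff$ such that $G^0/G_\aff$ is an
  abelian variety \cite{Conrad}.
\end{enumerate}

\part{Preliminaries}\label{part.1}

\section{Elementary points}\label{s.points}

\begin{definition}
A \emph{pseudo-ring} in $D^+_c(\cX)$ is an object $K$ with an associative
multiplication $K\otimes K\to K$. No unit is required. The functors $f^*$ and
$Rf_*$ preserve pseudo-rings and their commutativity. The adjunction map
$\eta\colon K\to Rf_*f^*K$ and the base change maps are multiplicative.

If $K$ is commutative, then $H^*(\cX,K)$ is graded commutative. On a graded
commutative $\Fl$-algebra, with or without unit, the map
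$F\colon u\mapsto u^\ell$ is additive; for $\ell$ odd it kills the odd part.
A homomorphism $a\colon H\to R$ of such algebras is a \emph{uniform
$F$-isomorphism} if $F^n(\Ker a)=0$ and $F^n(R)\subset\Img a$ for some $n$.
\end{definition}

\begin{definition}\label{d.point}
Following \cite{IZ}, we call \emph{$\ell$-elementary point} (or
\emph{elementary point}) of $\cX$ a representable morphism
$x\colon\cS=[S/A]\to\cX$, with $S$ a strictly local scheme and $A$ acting
trivially on its residue field. Morphisms of elementary points are
$\cX$-morphisms. We let $R^q(\cX,K)$ be the group of families $y=(y_x)$,
$y_x\in H^q(\cS,K)$, that are compatible with all such morphisms. (In
\cite{IZ} certain morphisms, which act bijectively on these groups, are
formally inverted. This does not change the compatible families.) Restriction
gives
\[
a=a_{\cX,K}\colon H^*(\cX,K)\to R^*(\cX,K)=\bigoplus_q R^q(\cX,K).
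\]
This map is functorial in $K$, commutes with inverse image by representable
morphisms, and is multiplicative if $K$ is a pseudo-ring.
\end{definition}

\begin{remark}\label{r.basic}
We say that an elementary point is \emph{basic} if its source is of the form
$BA_\Omega=\Spec\Omega\times BA$. If $s\colon\Spec\Omega\to S$ lies over the
closed point, then
\begin{equation}\label{e.basic}
H^*([S/A],K)\to H^*(BA_\Omega,K)
\end{equation}
is bijective, since both sides are $H^*(A,K_s)$. An element of $R^*(\cX,K)$
is therefore determined by its components at basic points. In particular, it
is determined by its restrictions to a closed substack and to the open
complement.
\end{remark}

\begin{lemma}\label{l.germs}
Let $\cF$ be a constructible sheaf of $\Fl$-modules on a noetherian scheme
$T$. Suppose given, for each geometric point $t$, a germ
$y_t\in\cF_t=\Gamma(T_{(t)},\cF)$, compatibly with all $T$-morphisms
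$T_{(t')}\to T_{(t)}$. Then the $y_t$ are the germs of a unique section of
$\cF$.
\end{lemma}

\begin{proof}
Extend $y_t$ to a section $s$ on an \'etale neighborhood $U$ of $t$, of
finite type over $T$. Let $Z\subset U$ be the set of points $u$ such that
$s_{\bar u}\ne y_{\bar u}$. By compatibility, this condition is independent
of the geometric point $\bar u$ over $u$, and $Z$ is stable under
specialization. On an irreducible locally closed subset where $\cF$ is
locally constant, the specialization maps are bijective, so such a subset is
contained in $Z$ or disjoint from it. Thus $Z$ is constructible, hence
closed, and $s$ has the prescribed germs on the neighborhood $U-Z$ of $t$.
These local sections glue, because a section is determined by its germs.
\end{proof}

\begin{construction}\label{c.sigma}
Let $T$ be a noetherian $k$-scheme, $\pi\colon T\times BA\to T$ the
projection, and $K\in D^+_c(T\times BA)$. The sheaves $R^i\pi_*\cH^jK$ are
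computed by the standard cochain complex of $A$, whose terms are finite sums
of copies of $\cH^jK|T$. Hence the $R^q\pi_*K$ are constructible, and they
are locally constant if all the $\cH^jK|T$ are. Their stalks are the groups
$H^q(T_{(t)}\times BA,K)$. Applying Lemma \ref{l.germs} to the components at
the elementary points $T_{(t)}\times BA$, we get a map
\[
\sigma\colon R^q(T\times BA,K)\to H^0(T,R^q\pi_*K).
\]
It is injective, since every basic point factors through some
$T_{(t)}\times BA$. Looking at germs, one sees that $\sigma$ is compatible
with products and that $\sigma a$ is the edge homomorphism of the Leray
spectral sequence of $\pi$.
\end{construction}

\begin{prop}\label{p.product}
Let $T$ be a noetherian $k$-scheme with $\cd(T)\le d$, and let $K$ be a
pseudo-ring in $D^+_c(T\times BA)$. Then $(\Ker a)^{d+1}=0$. If $K$ is
commutative, then $F^d(R^*(T\times BA,K))\subset\Img a$.
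\end{prop}

\begin{proof}
As $\sigma$ is injective, it suffices to prove the same assertions for the
edge homomorphism $\sigma a$. We argue as in \cite[Proposition 3.2]{Quillen}.
Put $M=R\pi_*K$. The spectral sequence
\[
E_2^{pq}=H^p(T,\cH^qM)\Rightarrow H^{p+q}(T,M)
\]
is multiplicative, with the cup product on $E_2$. Indeed, on complexes
$\tau^{\le q}M\otimes\tau^{\le q'}M\subset\tau^{\le q+q'}(M\otimes M)$, so
the cup product on Godement resolutions is a pairing of filtered complexes.
It pairs $E_r(M)$ with itself into $E_r(M\otimes M)$, and one composes with
the morphism of spectral sequences induced by $M\otimes M\to M$.

The kernel of $\sigma a$ is the first step of the filtration of the abutment.
Its $(d+1)$-st power lies in step $d+1$, which is zero. If $K$ is
commutative, the Leibniz rule gives $d_r(b^\ell)=0$ for $b\in E_r^{0q}$, so
that $F(E_r^{0*})\subset E_{r+1}^{0*}$. Hence
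$F^d(E_2^{0*})\subset E_{d+2}^{0*}=E_\infty^{0*}=\Img(\sigma a)$.
\end{proof}

\section{D\'evissage of quotient stacks}\label{s.dev}

\begin{definition}\label{d.split}
A \emph{global quotient} is a stack $[X/G]$, where $G$ is an algebraic group
acting on a separated algebraic space $X$ of finite type over $k$. A stack is
\emph{stratified by global quotients} if it is of finite presentation over
$k$ and has a stratification whose strata are global quotients. Both
properties pass to locally closed substacks.

Let $f\colon\cY\to\cX$ be a separated representable morphism between stacks
of finite presentation over $k$. We say that $f$ is \emph{split} if
$\eta\colon K\to Rf_*f^*K$ has a retraction for every $K\in D^+_c(\cX)$.
\end{definition}

Split morphisms are stable under composition. Suppose that $f$ is the
projection from a product, locally for the smooth topology on $\cX$. Then
$K\otimes Rf_*\Fl\simeq Rf_*f^*K$ by \ref{C.fin}, so it is enough to have a
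retraction for $K=\Fl$. In particular, projective bundles are split.

\begin{prop}\label{p.split}
Every global quotient is the target of a split morphism from a global
quotient $[V/A]$ by an elementary abelian $\ell$-group.
\end{prop}

Most steps of the proof are instances of the following lemma.

\begin{lemma}\label{l.chain}
Let $[X/G]$ be a global quotient with $G$ smooth, and let
$H_0\subset\dots\subset H_n$ be closed subgroups of $G$, $n\ge0$. Assume that
each $G/H_i$ is connected, with $H^q(G/H_i,\Fl)=0$ for $q>n$, and that the
maps $H^q(G/H_i,\Fl)\to H^q(G/H_{i-1},\Fl)$ vanish for $q>0$. Then
$[X/H_n]\to[X/G]$ is split.
\end{lemma}

\begin{proof}
Over the atlas $X$, the morphism $f_i\colon[X/H_i]\to[X/G]$ becomes the
projection $X\times G/H_i\to X$. Put $C_i=\tau^{\ge1}Rf_{i*}\Fl$. We have
distinguished triangles
\[
\Fl\to Rf_{i*}\Fl\to C_i\xrightarrow{\delta_i}\Fl[1],
\]
compatible with the transition maps from $i$ to $i-1$. The $C_i$ lie in
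$D^{[1,n]}$, and $C_i\to C_{i-1}$ is zero on cohomology sheaves. Thus the
composite
$\tau^{\le i}C_i\to\tau^{\le i}C_{i-1}\to\cH^i(C_{i-1})[-i]$ vanishes, and
the first arrow factors through $\tau^{\le i-1}C_{i-1}$. By descending
induction, $C_n\to C_0$ factors through $\tau^{\le0}C_0=0$. Hence
$\delta_n=0$, and $\Fl\to Rf_{n*}\Fl$ has a retraction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.split}]
Let $[X/G]$ be a global quotient. The morphism $[X/G_\red]\to[X/G]$ is a
finite universal homeomorphism, hence split. So we may assume $G$ smooth.

\emph{Step 1. Reduction to an affine group.} Let $Q=G^0/G_\aff$, $g=\dim Q$,
and let $m$ be the order of $\Gamma=G/G^0$. The group $(G/G_\aff)(k)$ is an
extension of $\Gamma$ by the divisible group $Q(k)$. Its class in
$H^2(\Gamma,Q(k))$ is killed by $m$, so it comes from $H^2(\Gamma,Q(k)[m])$.
Thus $(G/G_\aff)(k)$ has a finite subgroup $\Phi$ mapping onto $\Gamma$ with
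kernel $Q(k)[m]$. Let $H_i\subset G$ be the inverse image of the finite group
$\Phi\cdot Q(k)[m\ell^i]$. Then $H_i$ is affine, and $G/H_i$ is the abelian
variety $Q_i=Q/Q(k)[m\ell^i]$. The isogeny $Q_{i-1}\to Q_i$ has kernel
$Q_{i-1}[\ell]$, so it is isomorphic to multiplication by $\ell$. By
\ref{C.coh} and Lemma \ref{l.chain}, $[X/H_{2g}]\to[X/G]$ is split.

\emph{Step 2. The affine case.} Embed $G$ in $\GL_r$. Then $[X/G]=[V/\GL_r]$,
where $V=(X\times\GL_r)/G$. This space is separated and of finite type, being
a bundle of fiber $X$ over $G\backslash\GL_r$. Let $B_r$ be the group of
upper triangular matrices, and consider
\[
[V/\mu_\ell^r]\to[V/\Gm^r]\to[V/B_r]\to[V/\GL_r].
\]
The last arrow is a flag bundle, hence a composite of projective bundles. The
middle one is split by Lemma \ref{l.chain} with $n=0$, since $B_r/\Gm^r$ is
an affine space. The first is a composite of $r$ morphisms of the form
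$[V/(H\times\mu_\ell)]\to[V/(H\times\Gm)]$. Each of these is split by Lemma
\ref{l.chain} with $n=1$, applied to $H\times\{1\}\subset H\times\mu_\ell$.
We take $A=\mu_\ell^r$.
\end{proof}

The next proposition will also be applied to spaces over a strict
localization, so we do not assume finite type.

\begin{prop}\label{p.strata}
Let $A$ act on a separated noetherian algebraic $k$-space $V$ whose residue
fields have transcendence degree $\le d$ over $k$. Then $[V/A]$ has a
stratification with at most $d+1$ strata, each a finite disjoint union of
stacks $T\times BA'$, with $T$ a noetherian affine scheme and $\cd(T)\le d$.
\end{prop}

\begin{proof}
We may assume $V$ reduced. For a subgroup $A'$ of $A$, the points with
inertia group exactly $A'$ form a locally closed subset, as $V$ is separated.
Let $U_{A'}$ be its interior. These open subspaces are $A$-stable and
disjoint, and their union contains all generic points of $V$. Write
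$A=A'\times A''$. On the reduced space $U_{A'}$, the group $A'$ acts
trivially and $A''$ acts freely, so that
\[
[U_{A'}/A]=(U_{A'}/A'')\times BA'.
\]
The noetherian algebraic space $U_{A'}/A''$ contains a dense open subscheme
\cite[06NH]{stacks}, hence a dense affine one, $T_{A'}$. A finitely generated
$k$-subalgebra of $\mathcal{O}(T_{A'})$ has dimension $\le d$, because its
minimal primes lift to $\mathcal{O}(T_{A'})$. By \ref{C.cd} and passage to
the limit, $\cd(T_{A'})\le d$.

Take $\coprod_{A'}T_{A'}\times BA'$ as the open stratum. Its reduced
complement is $[V'/A]$, with $V'$ nowhere dense in $V$. The residue fields of
$V'$ have transcendence degree $\le d-1$; in particular $V'$ is empty if
$d=0$. We conclude by induction on $d$.
\end{proof}

\begin{prop}\label{p.families}
Let $\cX$ be stratified by global quotients. There are finitely many
representable morphisms $T_i\times BA_i\to\cX$, with $T_i$ a scheme of finite
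type over $k$, such that every basic point of $\cX$ factors through one of
them. In particular, the groups $A$ occurring in elementary points of $\cX$
have bounded order.
\end{prop}

\begin{proof}
A basic point factors through a stratum, so we may assume $\cX=[X/G]$. For
each $A$, let $T_A\subset X\times\prod_{A}G$ be the locally closed subspace
of pairs $(x,\phi)$, where $\phi$ is an injective homomorphism from $A$ to
the stabilizer of $x$. The universal pair defines a representable morphism
$T_A\times BA\to[X/G]$. Since $G$-torsors over $\Omega$ are trivial, every
basic point $BA_\Omega\to[X/G]$ comes from a point of $T_A(\Omega)$. This
remains true if we replace $T_A$ by an affine \'etale atlas.

It remains to see that $T_A$ is empty when $A$ is large. If it is not empty,
it has a $k$-point, so $A$ embeds in $G(k)=G_\red(k)$. By \ref{C.Chev}, this
group has a normal series whose quotients are a subgroup of some $\GL_r(k)$,
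the group of points of an abelian variety of some dimension $g$, and a finite
group $\Gamma$. Elementary abelian $\ell$-subgroups of $\GL_r(k)$ are
diagonalizable, so $|A|\le\ell^{r+2g}|\Gamma|$.
\end{proof}

\part{Main results}\label{part.2}

\section{The structure theorem}\label{s.state}

\begin{theorem}\label{t.main}
Suppose that $\cX$ is stratified by global quotients.
\begin{enumerate}
\item For $K\in D^+_c(\cX)$, each $R^q(\cX,K)$ has finite dimension over
  $\Fl$. The $\Fl$-algebra $R^*(\cX,\Fl)$ is finitely generated, and
  $R^*(\cX,K)$ is a finite module over it whenever $K\in D^b_c(\cX)$.
\item There is an integer $m$ such that $(\Ker a_{\cX,K})^m=0$ for every
  pseudo-ring $K$ in $D^+_c(\cX)$.
\item If the diagonal of $\cX$ is separated, there is an integer $n$ such
  that $F^n(R^*(\cX,K))\subset\Img a_{\cX,K}$ for every commutative
  pseudo-ring $K$ in $D^+_c(\cX)$.
\end{enumerate}
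In particular, in the situation of \emph{(c)}, $a_{\cX,K}$ is a uniform
$F$-isomorphism.
\end{theorem}

\begin{remark}\label{r.sep}
The diagonal of a global quotient $[X/G]$ is separated, since its base change
to $X\times X$ is $X\times G\to X\times X$. So is the diagonal of a stack
with finite inertia: the diagonal of the diagonal is the unit section of the
inertia stack, which is then a closed immersion. Thus Theorem \ref{t.main}
contains all the assertions of \cite[Theorem 8.3]{IZ}.
\end{remark}

\section{Finiteness of the limit}\label{s.fin}

\begin{construction}\label{c.Dickson}
Let $\cX$ be stratified by global quotients, and let $N$ be a power of $\ell$
bounding the orders of the groups in its elementary points (Proposition
\ref{p.families}). For $|A|\le N$, put
\[
D_A(z)=\prod_{\chi\in H^1(A,\Fl)}(z-\beta\chi)^{N/|A|}
=z^N+c_1(A)z^{N-1}+\dots+c_N(A),
\]
so that $c_j(A)\in H^{2j}(A,\Fl)$. Each $\beta\chi$ is a root of this monic
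polynomial. By \ref{C.BA}, $H^*(A,\Fl)$ is therefore finite over the
subalgebra generated by the $c_j(A)$. Under an injection $A\to A'$, each
$\chi$ has $|A'|/|A|$ extensions to $A'$, so $D_{A'}$ restricts to $D_A$.

Let $[S/A]\to[S'/A']$ be a morphism of elementary points of $\cX$. It is
representable. So is the composite $BA_\Omega\to[S/A]\to[S'/A']\to BA'$,
which is thus given by an injection $A\to A'$. Under \eqref{e.basic}, the
induced map on cohomology with coefficients in $\Fl$ is restriction along
this injection. Hence the $c_j(A)$ define elements $c_j\in R^{2j}(\cX,\Fl)$.
They make $R^*(\cX,\Fl)$ an algebra over the polynomial ring
$C=\Fl[c_1,\dots,c_N]$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{t.main} (a)]
Take $T_i\times BA_i\to\cX$ as in Proposition \ref{p.families}. Remark
\ref{r.basic} and Construction \ref{c.sigma} give injections
\[
R^q(\cX,K)\hookrightarrow\prod_iR^q(T_i\times BA_i,K)
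\hookrightarrow\prod_iH^0(T_i,R^q\pi_*K).
\]
The last group is finite, which proves the first assertion.

Suppose $K$ bounded. After cutting the $T_i$ into finitely many locally
closed pieces, we may assume that they are connected and that all the
$\cH^jK|T_i$ are locally constant. Then so are all the $R^q\pi_*K$. Choosing
$t_i\in T_i(k)$, we obtain a $C$-linear injection
\[
R^*(\cX,K)\hookrightarrow\prod_iH^*(A_i,K_{t_i}).
\]
As $A_i$ is an $\ell$-group, $K_{t_i}$ is a finite iterated extension of
shifts of the trivial module $\Fl$. Since $C$ is noetherian and
$H^*(A_i,\Fl)$ is finite over $C$, the right-hand side is a finite
$C$-module. Hence so is $R^*(\cX,K)$. This applies in particular to $K=\Fl$,
and the two remaining assertions follow.
\end{proof}

\section{Nilpotence of the kernel}\label{s.nil}

For a noetherian stack $\cX$, let $\nu(\cX)$ be the least $m\ge1$ such that
$(\Ker a_{\cX,K})^m=0$ for all pseudo-rings $K$ in $D^+_c(\cX)$, or $\infty$
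if there is none.

\begin{lemma}\label{l.nu}\leavevmode
\begin{enumerate}
\item If $\cY\to\cX$ is split, or if $\cY=\cX_\red$, then
  $\nu(\cX)\le\nu(\cY)$.
\item If $\cZ\subset\cX$ is a closed substack with open complement $\cU$,
  then $\nu(\cX)\le\nu(\cU)+\nu(\cZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inverse image by a representable morphism carries $\Ker a$ into $\Ker a$.
This gives (a), since $H^*(\cX,K)\to H^*(\cY,K)$ is injective. For (b), it
suffices to show that $uv=0$ for homogeneous classes $u,v\in H^*(\cX,K)$ with
$u|\cU=0$ and $v|\cZ=0$. Let $j\colon\cU\to\cX$ be the inclusion, and form a
distinguished triangle $K'\to K\to Rj_*j^*K\to K'[1]$. Then $u$ comes from
$H^*(\cX,K')$ and $v$ comes from $H^*(\cX,j_!j^*K)$. So $uv$ comes from the
cohomology of $K'\otimes j_!j^*K$. This complex is zero because $j^*K'=0$.
\end{proof}

\begin{cor}\label{c.VA}
For $V$, $A$ and $d$ as in Proposition \ref{p.strata}, we have
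$\nu([V/A])\le(d+1)^2$.
\end{cor}

\begin{proof}
There are at most $d+1$ strata, and each has $\nu\le d+1$ by Proposition
\ref{p.product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} (b)]
By Proposition \ref{p.split}, Corollary \ref{c.VA} and Lemma \ref{l.nu} (a),
$\nu$ is finite for global quotients. By Lemma \ref{l.nu} and induction on
the number of strata, $\nu(\cX)$ is finite.
\end{proof}

\section{Lifting of Frobenius powers}\label{s.lift}

The proof of Theorem \ref{t.main} (c) has three steps. We first place the
basic points in smooth neighborhoods of the form $[W/A]$. We then apply
Corollary \ref{c.VA} over these neighborhoods to control direct images.
Finally we repeat the d\'evissage of Section \ref{s.nil}.

\begin{lemma}\label{l.chart}
Let $\cX$ be a stack of finite presentation over $k$ with separated diagonal.
For each $A$ there is a smooth representable morphism $[W/A]\to\cX$, with $W$
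an algebraic space of finite presentation over $k$, such that every basic
point $BA_\Omega\to\cX$ is induced by an $A$-fixed point of $W(\Omega)$.
\end{lemma}

\begin{proof}
Let $P\to\cX$ be a smooth atlas with $P$ affine. This morphism is separated,
by the hypothesis on the diagonal. Let $\cW$ be the stack whose objects over
a scheme $T$ are triples $(t,E,e)$, consisting of a morphism
$t\colon T\to\cX$, an $A$-torsor $E\to T$, and a $T$-monomorphism
$e\colon E\to P\times_\cX T$. The torsor $E$ defines a morphism $\cW\to BA$,
so that $\cW=[W/A]$ with $W=\cW\times_{BA}\Spec k$.

Now $W$ classifies morphisms $t$ together with pairwise disjoint sections of
$P\times_\cX T\to T$ indexed by $A$. In other words, it is the complement of
the diagonals, which are closed, in the $|A|$-fold fiber power of $P$ over
$\cX$. Thus $W$ is an algebraic space of finite presentation, smooth over
$\cX$, and $\cW\to\cX$ is smooth. The latter is representable, because an
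automorphism of $E$ compatible with the monomorphism $e$ is the identity.

Let $x\colon BA_\Omega\to\cX$ be a basic point. As $x$ is representable,
$P\times_\cX BA_\Omega$ is an algebraic space. It is nonempty and of finite
type over $\Omega$, so it has an $\Omega$-point $e$, which is a monomorphism.
The composite of $e$ with the projection to $BA_\Omega$ is the universal
$A$-torsor $E=\Spec\Omega\to BA_\Omega$. The triple $(x,E,e)$ lifts $x$ to a
morphism $BA_\Omega\to[W/A]$ over $BA$, that is, to an $A$-fixed point of
$W(\Omega)$.
\end{proof}

\begin{prop}\label{p.key}
Let $\cX$ be stratified by global quotients, with separated diagonal. Let
$f\colon\cY\to\cX$ be separated, representable and of finite presentation.
There is an integer $n$ with the following property. Let $K$ be a commutative
pseudo-ring in $D^+_c(\cX)$, and put $L=Rf_*f^*K$. If $y\in R^*(\cX,K)$ and
$u\in H^*(\cY,K)=H^*(\cX,L)$ satisfy $a_{\cY,K}(u)=f^*y$, then
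\[
a_{\cX,L}(F^nu)=\eta(F^ny)\quad\text{in }R^*(\cX,L).
\]
\end{prop}

\begin{proof}
By Proposition \ref{p.families}, only finitely many groups $A$ occur in basic
points of $\cX$, up to isomorphism. Choose $[W/A]\to\cX$ as in Lemma
\ref{l.chart} for each of them. Let $d$ bound the dimensions of the spaces
$W\times_\cX\cY$, and take $n$ with $\ell^n\ge(d+1)^2$.

Every basic point factors through an elementary point
$x\colon\cS=[S/A]\to\cX$, where $S$ is the strict localization of one of the
$W$ at an $A$-fixed geometric point. By Remark \ref{r.basic}, it suffices to
compare the components of the two sides at such an $x$. Put
\[
\cY'=\cS\times_\cX\cY=[V/A],\qquad V=S\times_\cX\cY.
\]
The space $V$ is separated and noetherian. Its residue fields are algebraic
over those of $W\times_\cX\cY$, so $\nu(\cY')\le(d+1)^2$ by Corollary
\ref{c.VA}.

By smooth base change and passage to the limit, we have an isomorphism of
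algebras $H^*(\cS,L)\simeq H^*(\cY',K)$. It carries the components at $x$ of
$a_{\cX,L}(u)$ and $\eta(y)$ to $u|\cY'$ and $y_x|\cY'$. Let $\cS'\to\cY'$ be
an elementary point. Its composites with the representable morphisms to $\cY$
and to $\cX$ are again elementary points; call the second one $x'$. The
restriction of $u$ to $\cS'$ is $y_{x'}$, because $a_{\cY,K}(u)=f^*y$. The
restriction of $y_x$ to $\cS'$ is also $y_{x'}$, because $\cS'\to\cS$ is a
morphism of elementary points of $\cX$. Therefore $u|\cY'-y_x|\cY'$ lies in
$\Ker a_{\cY',K}$, and is killed by $F^n$. The assertion follows, as $F$ is
additive.
\end{proof}

We say that a stack $\cX$ has the \emph{lifting property} if there is an $n$
such that $F^n(R^*(\cX,K))\subset\Img a_{\cX,K}$ for all commutative
pseudo-rings $K$ in $D^+_c(\cX)$.

\begin{cor}\label{c.glue}
Let $\cX$ be stratified by global quotients, with separated diagonal. Then
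$\cX$ has the lifting property in each of the following cases.
\begin{enumerate}
\item There is a split morphism $f\colon\cY\to\cX$ such that $\cY$ has the
  lifting property.
\item A closed substack $i\colon\cZ\to\cX$ and its open complement
  $j\colon\cU\to\cX$ both have the lifting property.
\end{enumerate}
\end{cor}

\begin{proof}
Let $K$ be a commutative pseudo-ring in $D^+_c(\cX)$ and let
$y\in R^*(\cX,K)$. Below, ``after raising to a power'' means that $y$ and all
classes chosen so far are replaced by their images under $F^n$, for some $n$
independent of $K$ and $y$. This preserves the relations already obtained,
since the maps occurring in them are multiplicative.

(a) Put $L=Rf_*f^*K$. After raising to a power, $f^*y=a_{\cY,K}(u)$ for some
$u\in H^*(\cY,K)=H^*(\cX,L)$. After raising to a further power,
$a_{\cX,L}(u)=\eta(y)$ by Proposition \ref{p.key}. Let $\rho\colon L\to K$ be
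a retraction of $\eta$; it need not be multiplicative. Since $a$ is
functorial in the coefficients, $a_{\cX,K}(\rho(u))=\rho\eta(y)=y$.

(b) Put $L=Rj_*j^*K$. After raising to a power, $j^*y=a_{\cU,K}(u)$ and
$i^*y=a_{\cZ,K}(v)$, with $u\in H^*(\cU,K)=H^*(\cX,L)$ and $v\in H^*(\cZ,K)$.
After raising to a further power, $a_{\cX,L}(u)=\eta(y)$ by Proposition
\ref{p.key}. Restricting to $\cZ$, we find
\[
a_{\cZ,L}(i^*u)=\eta(i^*y)=a_{\cZ,L}(\eta(v)).
\]
Apply Theorem \ref{t.main} (b) to $\cZ$ and the commutative pseudo-ring
$i^*L\in D^+_c(\cZ)$. After raising to a power once more, we get
$i^*u=\eta(v)$.

The map $\eta$ induces a morphism from the triangle
$j_!j^*K\to K\to i_*i^*K$ to the corresponding triangle for $L$, which is an
isomorphism on the first terms. Hence we have an exact Mayer-Vietoris
sequence
\[
H^*(\cX,K)\to H^*(\cU,K)\oplus H^*(\cZ,K)
\xrightarrow{(i^*,\,-\eta)}H^*(\cZ,L).
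\]
So $(u,v)$ comes from a class $w\in H^*(\cX,K)$. The elements $a_{\cX,K}(w)$
and $y$ have the same restrictions to $\cU$ and to $\cZ$. They are equal by
Remark \ref{r.basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} (c)]
By Corollary \ref{c.glue} (b) and induction, a stack satisfying the
hypotheses of (c) has the lifting property as soon as the strata of some
stratification have it. (To pass from $\cX_\red$ to $\cX$, take
$\cU=\emptyset$.) By Propositions \ref{p.strata} and \ref{p.product} and
Remark \ref{r.sep}, global quotients $[V/A]$ therefore have the lifting
property. By Proposition \ref{p.split} and Corollary \ref{c.glue} (a), so do
all global quotients. Hence so does $\cX$.
\end{proof}

The proof of Theorem \ref{t.main} is now complete. The hypothesis on the
diagonal was needed only for Lemma \ref{l.chart}. The following example shows
that it cannot be omitted from (c).

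\begin{example}\label{e.nonsep}
Let $A$ be cyclic of order $\ell$. Let $G$ be the quotient of the constant
group scheme $A\times\bA^1$ over $\bA^1$ by the open subgroup
$(\{1\}\times\bA^1)\cup(A\times\Gm)$. Thus $G$ is the affine line with $\ell$
origins. Its classifying stack $\cX$ over $\bA^1$ is a Deligne-Mumford stack
of finite presentation, stratified by the global quotients $BA$ and $\Gm$.

Let $u\in H^q(\cX,\Fl)$ with $q>0$, and pull $u$ back by the natural morphism
$\bA^1\times BA\to\cX$. As $\bA^1$ is acyclic, the restrictions to
$\{0\}\times BA$ and $\{1\}\times BA$ agree. The second one vanishes, because
the fiber of $\cX$ over $1$ is $\Spec k$. Thus the component of
$a_{\cX,\Fl}(u)$ at the elementary point $\{0\}\times BA$ is zero.

On the other hand, apply Construction \ref{c.Dickson} with $N=\ell$. For
$\chi\ne0$ we have $D_A(z)=z^\ell-(\beta\chi)^{\ell-1}z$. So
$c_{\ell-1}\in R^{2\ell-2}(\cX,\Fl)$ has component $-(\beta\chi)^{\ell-1}$ at
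this point, which is not nilpotent. No positive power of $c_{\ell-1}$ lies in
the image of $a_{\cX,\Fl}$.
\end{example}

\end{document}
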